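# Shortest words of orthogonal arrays by counting pairs of runs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grömping and Xu [*Ann. Statist.* **42** (2014) 918–939] proved that the number of shortest words of an orthogonal array is a sum of $R^2$ values, or, if the coding is arbitrary, a sum of squared canonical correlations. We prove this by showing that, in each projection, both sides equal the same rescaled count of pairs of identical runs. The argument rests on the fact that a full factorial model fits cell means, and it needs no orthogonality relations for interaction columns. It covers all strengths, mixed numbers of levels and repeated runs. The same count gives the known upper and lower bounds for projection frequencies, with their cases of equality.

## 1. Introduction

Orthogonal arrays (OAs) are commonly compared by the generalized word length pattern $A_1,A_2,\ldots$ of Xu and Wu (2001). For an array of resolution $R$, the first nonzero entry is $A_R$, and each set of $R$ factors contributes a "projection frequency" to it. The main theorem of Grömping and Xu (2014, Theorem 1) explains what this contribution measures. If the orthogonal contrasts of any one factor in the set are regressed on the full model in the others, the resulting $R^2$ values add up to the projection frequency. Their Theorem 3 extends this to arbitrary coding by means of canonical correlations, and their definitions of generalized resolution rest on these two results.

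The original proof, which is the only earlier one known to us, works with the columns of the model matrix. It removes the lower order terms by orthogonality and solves the normal equations using the Gram matrix of the highest interaction. It then converts a trace into the squared length of a vectorized matrix, whose entries are matched with column sums of the $R$-factor interaction. The proof given here works with pairs of runs and needs none of these steps. Each side of the identity is evaluated in one line, and the two values agree.

The ingredients are known. Xu and Wu (2001) related word counts to distances between runs, and Xu (2003) based minimum moment aberration on coincidences between runs. Grömping (2018) used the coding invariance of outer products of model matrices, and Chang, Lien and Lee (2026) write general aberration criteria as averages of kernels over pairs of runs. The description of projectors by cell means is standard [see Tjur (1984)], and Grömping and Bailey (2016) used both projectors and canonical correlations to define regularity.

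Each half of our computation also has a precedent. The expression of a projection frequency by cell counts follows from work of Tang (2001) and Ai and Zhang (2004), and it appears in Section 4 of Grömping and Xu (2014); see also Liu, Fang and Hickernell (2006). The other half is a balanced case of the classical relation between canonical correlations and Pearson's $\chi^2$, which goes back to Hirschfeld (1935). Neither result is assumed below. Our contribution is to obtain both from one formula for the hat matrix and to combine them into a short proof of the theorem.

Section 2 proves the theorem on $R^2$ values, and Section 3 treats arbitrary coding. Section 4 derives the bounds, and Section 5 compares the two proofs.

We write $\mathrm{OA}(N,s_1,\ldots,s_n,R-1)$, with $2\le R\le n$, for an array of strength $R-1$ with $N$ runs, in which factor $u$ has $s_u\ge2$ levels. Thus, for every set $S$ of at most $R-1$ factors, each of the $s_S=\prod_{u\in S}s_u$ level combinations, or *cells*, occurs in $N/s_S$ runs. We fix a set $U$ of $R$ factors and a factor $c\in U$, and we put $C=U\setminus\{c\}$. The symbol $R^2(\mathbf x)$ stands for a coefficient of determination and is unrelated to the integer $R$.

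## 2. Projection frequencies and pairs of runs

A *coding* of factor $u$ is an $N\times(s_u-1)$ matrix $\mathbf X_u$ whose columns, together with the constant column $\mathbf 1$, span the same space as the level indicators of $u$. We write $\mathbf x\in\mathbf X_u$ if $\mathbf x$ is one of these columns. The coding is *orthogonal* if its columns are orthogonal to each other and to $\mathbf 1$. It is *normalized orthogonal* if they also have squared length $N$.

The *full model* in a set $S$ of factors consists of all entrywise products of at most one column from each $\mathbf X_u$, $u\in S$, including the empty product $\mathbf 1$. Cell indicators are products of level indicators. Hence, whatever the coding, the full model spans exactly the vectors that are constant on the cells of $S$.

The *projection frequency* of $U$ is defined in normalized orthogonal coding by

$$
a_R(U)=\sum_{\mathbf w}\Big(\frac1N\sum_{i=1}^N w_i\Big)^2, \tag{1}
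$$

with one term for each way of forming an entrywise product $\mathbf w$ of exactly one column from each $\mathbf X_u$, $u\in U$. The sum of $a_R(U)$ over all sets of $R$ factors is $A_R$.

Let $K$ be the number of ordered pairs of runs $(i,j)$, including those with $i=j$, that agree in all factors of $U$.

**Example 1.** The rows, columns and symbols of a Latin square of order $s$ form an $\mathrm{OA}(s^2,s,s,s,2)$. No run is repeated, so $K=s^2$.

**Example 2.** In the $\mathrm{OA}(18,2,3,3,2)$ of Table 1 in Grömping and Xu (2014), ten level combinations occur once and four occur twice. Hence $K=10+4\cdot2^2=26$.

The equality of the outer terms in the following statement is Theorem 1 of Grömping and Xu (2014).

**Theorem 1.** *In an $\mathrm{OA}(N,s_1,\ldots,s_n,R-1)$, let $\mathbf X_c$ be any orthogonal coding of $c$. Let $R^2(\mathbf x)$ be the coefficient of determination for the regression of $\mathbf x$ on the full model in $C$. Then*

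$$
\sum_{\mathbf x\in\mathbf X_c}R^2(\mathbf x)\;=\;\frac{s_UK}{N^2}-1\;=\;a_R(U).
$$

**Proof.** Let $d_u(i,j)$ be $s_u$ if runs $i$ and $j$ agree in factor $u$, and $0$ otherwise. Put $d_S=\prod_{u\in S}d_u$, with $d_\varnothing=1$. Write $\mathrm E$ for the average over all $N^2$ pairs $(i,j)$, so that $\mathrm E\,d_U=s_UK/N^2$.

For $S\subsetneq U$, every cell of $S$ contains $N/s_S$ runs, and the full model in $S$ fits cell means. With $\mathbf H_S$ denoting its hat matrix, this gives

$$
\mathrm E\,d_S=1\qquad\text{and}\qquad \mathbf H_S(i,j)=d_S(i,j)/N. \tag{2}
$$

Rescaling $\mathbf x$ or recoding $C$ does not change $R^2(\mathbf x)$, so we may take all codings to be normalized orthogonal. Then $N\mathbf H_{\{u\}}=\mathbf 1\mathbf 1^{\mathrm T}+\sum_{\mathbf x\in\mathbf X_u}\mathbf x\mathbf x^{\mathrm T}$, and (2) yields

$$
\sum_{\mathbf x\in\mathbf X_u}x_ix_j=d_u(i,j)-1. \tag{3}
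$$

A column $\mathbf x\in\mathbf X_c$ has mean zero and squared length $N$, so $R^2(\mathbf x)=\mathbf x^{\mathrm T}\mathbf H_C\mathbf x/N=\mathrm E[x_ix_j\,d_C]$. Summing by (3),

$$
\sum_{\mathbf x\in\mathbf X_c}R^2(\mathbf x)=\mathrm E\big[(d_c-1)\,d_C\big]=\mathrm E\,d_U-1. \tag{4}
$$

The term of $\mathbf w$ in (1) is $\mathrm E[w_iw_j]$. Summing by (3), one factor at a time,

$$
a_R(U)=\mathrm E\prod_{u\in U}(d_u-1)=\sum_{S\subseteq U}(-1)^{R-|S|}\,\mathrm E\,d_S=\mathrm E\,d_U-1, \tag{5}
$$

because the signs add up to zero and $\mathrm E\,d_S=1$ for every $S\ne U$. $\square$

**Remark 1.** (i) The middle term in Theorem 1 involves neither a coding nor the factor $c$. Hence the sum of the $R^2$ values is the same for all choices of $c$ and of its orthogonal coding. The coding invariance of $a_R(U)$, due to Xu and Wu (2001), follows as well.

(ii) Grömping and Xu also remark that, in normalized orthogonal coding, it suffices to regress on the $(R-1)$-factor interaction of $C$. This is not needed above, but it is easily checked. By the strength assumption, a contrast of one factor times a function of at most $R-2$ other factors sums to zero. A lower order column omits both $c$ and some factor of $C$. It is therefore orthogonal to $\mathbf X_c$ and to the $(R-1)$-factor interaction columns, and dropping all such columns leaves the fit unchanged.

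**Example 1 (continued).** The count gives $a_3(U)=s^3\cdot s^2/s^4-1=s-1$. Any two factors determine the third, so each of the $s-1$ regressions has $R^2=1$.

**Example 2 (continued).** The count gives $a_3(U)=18\cdot26/18^2-1=4/9$. Code the 2-level factor by $\pm1$. Its mean is $\pm1$ in four of the nine cells of the other two factors and $0$ in the remaining five, so its $R^2$ value is also $4/9$.

## 3. Arbitrary coding and canonical correlations

The hat matrices in (2) do not depend on the coding. They therefore give the version for arbitrary coding, Theorem 3 of Grömping and Xu (2014), without a separate invariance argument. The calculation is in the Appendix.

**Theorem 2.** *In an $\mathrm{OA}(N,s_1,\ldots,s_n,R-1)$, let the factors be coded arbitrarily. Then the squared canonical correlations between $\mathbf X_c$ and the nonconstant columns of the full model in $C$ add up to $a_R(U)$.*

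## 4. Bounds for projection frequencies

The count in Theorem 1 also gives the two bounds that govern the range of generalized resolution. They are Corollary 1(i)–(ii) and Theorem 5 of Grömping and Xu (2014), where the second is deduced from a result of Ai and Zhang (2004).

**Corollary 1.** *In an $\mathrm{OA}(N,s_1,\ldots,s_n,R-1)$, write $N=qs_U+r$ with integers $q\ge0$ and $0\le r<s_U$.*

(i) *$a_R(U)\le s_c-1$, with equality if and only if the levels of the factors in $C$ determine the level of $c$.*

(ii) *$a_R(U)\ge r(s_U-r)/N^2$, with equality if and only if every cell of $U$ contains $q$ or $q+1$ runs, that is, the projection onto $U$ has weak strength $R$.*

**Proof.** (i) We have $d_U\le s_cd_C$ for every pair of runs. Equality holds for all pairs exactly if runs that agree in $C$ also agree in $c$. Now take averages and use (2) and (5).

(ii) Let $N_g$ be the number of runs in cell $g$ of $U$. Since $\sum_gN_g=N$ and $\sum_gN_g^2=K$, Theorem 1 gives

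$$
N^2a_R(U)=s_U\sum_gN_g^2-N^2=r(s_U-r)+s_U\sum_g(N_g-q)(N_g-q-1),
$$

where the sums run over all $s_U$ cells. A product of two consecutive integers is nonnegative, and it vanishes exactly if one of them is zero. $\square$

## 5. Discussion

The original proof is not long, and its matrix notation can be condensed into an application of Parseval's identity. Even in that form, one must verify that the interaction columns of $C$ are mutually orthogonal with squared length $N$, and that those of lower order are orthogonal to $\mathbf X_c$. Grömping and Xu then use three further results: the affine invariance of canonical correlations for arbitrary coding, the theorem of Xu and Wu for the coding invariance of $a_R(U)$, and the result of Ai and Zhang for the lower bound.

In the present proof, orthogonality is used only within a single factor, in (3), where it is the definition of the coding. The strength of the array enters only through the cell sizes in (2). The theorem then consists of the two evaluations (4) and (5). Because these also produce the common value $s_UK/N^2-1$, none of the three further results has to be quoted.

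## Appendix: Proof of Theorem 2

Let $\mathbf Y$ and $\mathbf F$ be obtained by centering $\mathbf X_c$ and the nonconstant columns of the full model in $C$, respectively. Both have full column rank, since all levels of $c$ and all cells of $C$ occur. We use the standard description of canonical correlations [Hotelling (1936)]: their squares, supplemented by zeros if necessary, are the eigenvalues of

$$
(\mathbf Y^{\mathrm T}\mathbf Y)^{-1}\mathbf Y^{\mathrm T}\mathbf F(\mathbf F^{\mathrm T}\mathbf F)^{-1}\mathbf F^{\mathrm T}\mathbf Y .
$$

The sum of the squares is therefore $\operatorname{tr}(\mathbf P_Y\mathbf P_F)$, where $\mathbf P_Y$ and $\mathbf P_F$ are the orthogonal projectors onto the two column spaces. These projectors are $\mathbf H_{\{c\}}-\mathbf H_\varnothing$ and $\mathbf H_C-\mathbf H_\varnothing$. By (2) and (5),

$$
\operatorname{tr}(\mathbf P_Y\mathbf P_F)=\mathrm E\big[(d_c-1)(d_C-1)\big]=\mathrm E\,d_U-1=a_R(U).\qquad\square
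$$

## References

Ai, M.-Y. and Zhang, R.-C. (2004). Projection justification of generalized minimum aberration for asymmetrical fractional factorial designs. *Metrika* **60** 279–285.

Chang, M.-C., Lien, Y.-H. and Lee, C.-S. (2026). Filtration-based orthogonalized moment aberration for general treatment designs with structured experimental units. arXiv:2611.40955.

Grömping, U. (2018). Coding invariance in factorial linear models and a new tool for assessing combinatorial equivalence of factorial designs. *J. Statist. Plann. Inference* **193** 1–14.

Grömping, U. and Bailey, R. A. (2016). Regular fractions of factorial arrays. In *mODa 11: Advances in Model-Oriented Design and Analysis*. Springer, Cham.

Grömping, U. and Xu, H. (2014). Generalized resolution for orthogonal arrays. *Ann. Statist.* **42** 918–939.

Hirschfeld, H. O. (1935). A connection between correlation and contingency. *Proc. Cambridge Philos. Soc.* **31** 520–524.

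Hotelling, H. (1936). Relations between two sets of variates. *Biometrika* **28** 321–377.

Liu, M.-Q., Fang, K.-T. and Hickernell, F. J. (2006). Connections among different criteria for asymmetrical fractional factorial designs. *Statist. Sinica* **16** 1285–1297.

Tang, B. (2001). Theory of $J$-characteristics for fractional factorial designs and projection justification of minimum $G_2$-aberration. *Biometrika* **88** 401–407.

Tjur, T. (1984). Analysis of variance models in orthogonal designs (with discussion). *Internat. Statist. Rev.* **52** 33–81.

Xu, H. (2003). Minimum moment aberration for nonregular designs and supersaturated designs. *Statist. Sinica* **13** 691–708.

Xu, H. and Wu, C. F. J. (2001). Generalized minimum aberration for asymmetrical fractional factorial designs. *Ann. Statist.* **29** 1066–1077.
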